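# Gaussian concentration under spin-flip dynamics without cluster expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazottes, Collet and Redig proved that weakly interacting spin-flip dynamics conserve the Gaussian concentration bound, and that their stationary measure satisfies it. Their proof rests on a space-time cluster expansion and on the concentration theorem for Gibbs measures in the Dobrushin regime. We give a short elementary proof that uses neither. Freezing the spins on which a function depends strongly reduces the problem to functions with small oscillations, and for those two differential inequalities suffice. The proof also shows that conservation needs no weak-interaction hypothesis.

## 1. Introduction

### Setting

Let $\Omega=\{-1,1\}^{\mathbb Z^d}$, and let $\sigma^i$ be $\sigma$ with the spin at $i$ flipped. For continuous $f$ put
$$\nabla_if(\sigma)=f(\sigma^i)-f(\sigma),\qquad \delta_if=\max_\sigma\nabla_if(\sigma)=\max_\sigma|\nabla_if(\sigma)|,$$
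and let $\|\delta f\|_p$ be the $\ell^p$ norm of $(\delta_if)_i$. A probability measure $\mu$ satisfies the *Gaussian concentration bound* $\mathrm{GCB}(C)$ if
$$\log\mu\big(e^{f-\mu(f)}\big)\le C\|\delta f\|_2^2\qquad\text{for all continuous }f.$$

It suffices to check this for *local* $f$, meaning those that depend on finitely many spins. Indeed, let $f^\Lambda$ be $f$ with the spins outside a finite set $\Lambda$ fixed to $+1$. Then $\delta_if^\Lambda\le\delta_if$, and $f^\Lambda\to f$ uniformly as $\Lambda\uparrow\mathbb Z^d$.

A spin-flip dynamics has continuous rates $c_i:\Omega\to[0,\infty)$, generator $Lf=\sum_ic_i\nabla_if$ and semigroup $S_t$. Its law at time $t$, started from $\mu$, is $\mu S_t$. The main theorem of [CCR] is the following.

**Theorem A** ([CCR, Theorem 3.2]). *Suppose that each $c_i$ depends only on the spins within distance $R$ of $i$, and that $|c_i-1|<\varepsilon_0$, where $\varepsilon_0\in(0,1)$ is sufficiently small.*

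1. *If $\mu$ satisfies a GCB, then so does $\mu S_t$ for every $t\geq0$.*
2. *The unique stationary measure satisfies a GCB.*

No numerical value of $\varepsilon_0$ is given in [CCR], which takes it from the expansion in [MN]. It has to depend on $R$ (see Section 4), so we read the statement as asserting a threshold $\varepsilon_0(d,R)>0$.

### Previous work

The proof in [CCR] has two substantial inputs. The space-time cluster expansion of Maes and Netočný [MN] shows that the law at time $t$, started from a fixed configuration, is a Gibbs measure in the Dobrushin regime. Külske's theorem [K] then gives a GCB for that measure. I know of no simpler proof of Theorem A in the literature. The closest other results are these.

- Chazottes, Redig and Ugalde [CRU] give a short proof of the analogue for probabilistic cellular automata. There one step produces a product measure, and McDiarmid's inequality applies. Each step adds a fixed amount to the constant, so the bound does not survive a continuous-time limit.
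- Chazottes, Gallo and Takahashi [CGT] prove a GCB for finitary codings of i.i.d. fields whose coding volume has a finite second moment. This route needs a coding, a moment estimate for it, and the Talagrand–Marton inequality.
- Semigroup and martingale methods for jump processes are well established [AL, J, RV]. They give Poisson- or Bernstein-type bounds, which are weaker than a GCB.

### What is new

Put $\Gamma_{ij}=\delta_jc_i$ for $j\ne i$, and $\Gamma_{ii}=0$. We assume only that, for some finite constants $a,b,M\ge0$,
$$c_i\le b,\qquad c_i(\sigma)+c_i(\sigma^i)\ge a,\qquad \sup_i\sum_j\Gamma_{ij}\le M,\qquad\sup_j\sum_i\Gamma_{ij}\le M.\tag{H}$$
All uniformly bounded finite-range rates satisfy (H). Define
$$\kappa=M-a,\qquad A_t=b\int_0^te^{2\kappa s}\,ds,\qquad D_t=\max\{1,\ e^{\kappa t},\ A_t\}.$$

**Theorem 1.** *Assume* (H).

1. *If $\mu$ satisfies $\mathrm{GCB}(C)$, then $\mu S_t$ satisfies $\mathrm{GCB}(D_t+Ce^{2\kappa t})$ for every $t\ge0$.*
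2. *If $\kappa<0$, there is a unique stationary measure, and it satisfies $\mathrm{GCB}(\max\{1,\,b/(2|\kappa|)\})$.*

**Theorem 1 implies Theorem A.** Let $N$ be the number of sites in a ball of radius $R$. The rates in Theorem A satisfy (H) with
$$b=1+\varepsilon_0,\qquad a=2-2\varepsilon_0,\qquad M=2\varepsilon_0(N-1),$$
so $\kappa=2(N\varepsilon_0-1)$. Thus part 1 of Theorem A holds for every $\varepsilon_0\in(0,1)$, and part 2 holds for every $\varepsilon_0<1/N$. In the latter range the constants in part 1 are bounded uniformly in time.

The main contribution is the proof, which uses no Gibbs measures, no expansion and no prior concentration inequality. The statement is also more general. Part 1 covers, for example, Glauber dynamics at any positive temperature. Part 2 holds under Liggett's "$M<\varepsilon$" condition, imposed on both rows and columns. Neither part needs finite range or translation invariance.

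The step that I have not seen in this context is Lemma 2. Treating large coefficients in $\ell^1$ and small ones in $\ell^2$ is a familiar idea for Rademacher sums [MS]. Lemma 3(i) is Liggett's classical estimate [L, Chapter I], and Lemma 3(ii) is the usual calculation behind Poisson-type bounds. The final integration against $\mu$ is as in [CCR, Theorem 3.1]. All of these are proved below.

For Theorem 1 we quote only three general facts about the process [L, Chapter I, §§1–3].

- For bounded rates with bounded row sums of $\Gamma$, the closure of $L$ on local functions generates a Markov semigroup $S_t$ on $C(\Omega)$.
- This semigroup has at least one stationary measure, by compactness of $\Omega$.
- (Trotter–Kurtz.) If Markov generators $L_n$ satisfy $L_nf\to Lf$ uniformly for each local $f$, then $e^{tL_n}f\to S_tf$ uniformly for each continuous $f$.

## 2. Proof of Theorem 1

**Lemma 2 (small oscillations suffice).** *Let $\rho$ be a probability measure on $\Omega$, and let $A\ge0$ and $\theta>0$. Suppose that*
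$$\log\rho\big(e^{g-\rho(g)}\big)\le A\|\delta g\|_2^2$$
*for every local $g$ with $\|\delta g\|_\infty\le\theta$. Then $\rho$ satisfies $\mathrm{GCB}(\max\{A,1/\theta\})$.*

*Proof.* Let $f$ be local and $B=\{i:\delta_if>\theta\}$. Let $g$ be the minimum of $f$ over the spins in $B$, with the other spins held fixed. Then $\delta_ig=0$ for $i\in B$, and $\delta_ig\le\delta_if\le\theta$ for $i\notin B$. Changing the spins in $B$ one at a time gives
$$0\le f-g\le\sum_{i\in B}\delta_if\le\frac1\theta\sum_{i\in B}(\delta_if)^2.$$
In particular $\rho(f)\ge\rho(g)$. Applying the hypothesis to $g$, we get
$$\log\rho\big(e^{f-\rho(f)}\big)\le A\sum_{i\notin B}(\delta_if)^2+\frac1\theta\sum_{i\in B}(\delta_if)^2.\qquad\square$$

**Lemma 3.** *Assume* (H), *and let $f$ be local and $t\geq 0$.*

(i) *$\|\delta S_tf\|_p\le e^{\kappa t}\|\delta f\|_p$ for $p=1,2,\infty$.*

(ii) *If $\|\delta f\|_\infty\le\min\{1,e^{-\kappa t}\}$, then $S_te^f\le\exp\big(S_tf+A_t\|\delta f\|_2^2\big)$ pointwise.*

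*Proof.* We may assume that there are finitely many sites. Indeed, the rates $(c_i^\Lambda)_{i\in\Lambda}$ define a chain on $\{-1,1\}^\Lambda$ that satisfies (H) with the same constants. As $\Lambda\uparrow\mathbb Z^d$, the generators $\sum_{i\in\Lambda}c_i^\Lambda\nabla_i$ converge to $L$ on local functions, so the semigroups converge. Both inequalities pass to the limit, the first by Fatou's lemma.

Write $u_s=S_sf$.

(i) Let $v_j=\nabla_ju_s$. Apply $\nabla_j$ to $\partial_su_s=\sum_ic_iv_i$. Since $v_j(\sigma^j)=-v_j(\sigma)$ and $\nabla_jv_i=\nabla_iv_j$, we get
$$\partial_sv_j(\sigma)=-\big(c_j(\sigma)+c_j(\sigma^j)\big)v_j(\sigma)+\sum_{i\ne j}c_i(\sigma)\nabla_iv_j(\sigma)+\sum_{i\ne j}\nabla_jc_i(\sigma)\,v_i(\sigma^j).$$

The function $x_j(s)=\delta_ju_s=\max_\sigma v_j(\sigma)$ is a maximum of finitely many smooth functions of $s$. It is therefore locally Lipschitz, and for almost every $s$ its derivative equals $\partial_sv_j(\sigma)$ at a maximizing $\sigma$. At such a $\sigma$, every $\nabla_iv_j(\sigma)$ is at most $0$. Hence
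$$x_j'\le-ax_j+\sum_i\Gamma_{ij}x_i\qquad\text{almost everywhere}.$$
So the vector $y(s)=e^{as}x(s)$ satisfies, coordinatewise,
$$0\le y(t)\le y(0)+\int_0^t\Gamma^{\mathsf T}y(s)\,ds.$$
The matrix $\Gamma^{\mathsf T}$ has norm at most $M$ on $\ell^1$ and $\ell^\infty$ by (H), and on $\ell^2$ by (H) and Cauchy–Schwarz. Gronwall's inequality gives $\|y(t)\|_p\le e^{Mt}\|y(0)\|_p$, which is (i).

(ii) By (i) with $p=\infty$, we have $|\nabla_iu_s|\le1$ for $0\le s\le t$. Since $e^z-1-z\le z^2$ for $|z|\le1$, part (i) with $p=2$ gives
$$Q_s:=e^{-u_s}Le^{u_s}-Lu_s=\sum_ic_i\big(e^{\nabla_iu_s}-1-\nabla_iu_s\big)\le be^{2\kappa s}\|\delta f\|_2^2.$$
Therefore the positive function $\Phi(s)=S_{t-s}e^{u_s}$ satisfies, pointwise,
$$\Phi'(s)=-S_{t-s}\big(e^{u_s}Q_s\big)\ge-be^{2\kappa s}\|\delta f\|_2^2\,\Phi(s).$$
Integrating gives $\log\Phi(0)\le\log\Phi(t)+A_t\|\delta f\|_2^2$. Finally, $\Phi(0)=S_te^f$ and $\Phi(t)=e^{S_tf}$. $\square$

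**Proof of Theorem 1.** Let $\rho$ be the law at time $t$ started from any fixed configuration. By Lemma 3(ii), Lemma 2 applies to $\rho$ with $A=A_t$ and $\theta=\min\{1,e^{-\kappa t}\}$. Thus, for *every* local $f$,
$$S_te^f\le\exp\big(S_tf+D_t\|\delta f\|_2^2\big).\tag{1}$$
Integrate (1) against $\mu$, apply $\mathrm{GCB}(C)$ to $S_tf$, and use Lemma 3(i):
$$\log\mu(S_te^f)-\mu(S_tf)\le D_t\|\delta f\|_2^2+C\|\delta S_tf\|_2^2\le\big(D_t+Ce^{2\kappa t}\big)\|\delta f\|_2^2.$$
This proves part 1.

Now let $\kappa<0$, and let $\nu$ be any stationary measure. For local $f$, the number $\nu(f)=\nu(S_tf)$ lies between $\min S_tf$ and $\max S_tf$. These differ by at most $\|\delta S_tf\|_1\le e^{\kappa t}\|\delta f\|_1$. Hence $S_tf\to\nu(f)$, which shows that $\nu$ is unique. Likewise $S_te^f\to\nu(e^f)$. Since $D_t\le\max\{1,b/(2|\kappa|)\}$, letting $t\to\infty$ in (1) proves part 2. $\square$

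This completes the proof of the main theorem. The remaining sections are not needed for it.

## 3. The companion results of [CCR]

### No Gaussian concentration in finite time from phase coexistence

Theorem 4.1 of [CCR] concerns two distinct translation-invariant Gibbs measures $\mu,\nu$ for the same potential, evolving under a translation-invariant dynamics. It says that $\mu S_t$ satisfies no GCB, provided $S_t$ is injective on probability measures.

Its proof uses two facts: zero relative entropy density is preserved by the dynamics, and a GCB forces positive relative entropy density [CMRU]. The second fact has a short proof in [CR]. Testing on ergodic sums, as is done there, we can bypass both facts with Jensen's inequality. The theorem follows from the next proposition with $P=S_t$.

**Proposition 4.** *Let $\mu,\nu$ be translation-invariant Gibbs measures for the same translation-invariant, absolutely summable potential. Let $P$ be a Markov operator on $C(\Omega)$ that commutes with the translations $\tau_x$. If $\mu P$ satisfies $\mathrm{GCB}(C)$, then $\nu P=\mu P$.*

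*Proof.* Let $f$ be local, $g=Pf$ and $\Lambda=[-n,n]^d\cap\mathbb Z^d$. Put
$$F=\sum_{x\in\Lambda}\tau_xf,\qquad G=PF=\sum_{x\in\Lambda}\tau_xg.$$
Then $\|\delta F\|_2^2\le\|\delta F\|_\infty\|\delta F\|_1\le|\Lambda|\,\|\delta f\|_1^2$.

Changing the spins outside $\Lambda$ changes both $G$ and the finite-volume Hamiltonian $H_\Lambda$ by $o(|\Lambda|)$, uniformly. This is because the contribution of a site $x\in\Lambda$ to either change is bounded, and tends to $0$ as the distance from $x$ to $\Lambda^c$ grows. For $G$ this is uniform continuity of $g$, and for $H_\Lambda$ it is summability of the potential.

By the definition of a Gibbs measure, both $\mu(e^G)$ and $\nu(e^G)$ are averages over boundary conditions of $\sum_{\sigma_\Lambda}e^{G-H_\Lambda}\big/\sum_{\sigma_\Lambda}e^{-H_\Lambda}$. So their logarithms differ by $o(|\Lambda|)$. Using Jensen's inequality for $\nu$ and for $P$, and then the GCB, we get
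$$\begin{aligned}|\Lambda|\,\nu(g)\le\log\nu(e^G)&\le\log\mu(e^{PF})+o(|\Lambda|)\\&\le\log\mu(Pe^F)+o(|\Lambda|)\\&\le|\Lambda|\big(\mu(g)+C\|\delta f\|_1^2\big)+o(|\Lambda|).\end{aligned}$$
Thus $\nu P(f)-\mu P(f)\le C\|\delta f\|_1^2$. Replace $f$ by $\pm\lambda f$, divide by $\lambda>0$, and let $\lambda\to0$. $\square$

Injectivity is proved in [CCR, Corollary 4.1 and Proposition 4.3] for translation-invariant finite-range rates and for a class of infinite-range rates. The next proposition covers both. It keeps their idea of analyticity in time, but replaces the combinatorics by Ovsyannikov's device of a scale of norms. For finite $B$, write $\sigma_B=\prod_{j\in B}\sigma_j$.

**Proposition 5.** *Suppose that $c_i=\sum_B\lambda_i(B)\sigma_B$, where $\sup_i\sum_B|\lambda_i(B)|e^{u|B|}\le K$ for some $u,K>0$. If $\mu S_t=\nu S_t$ for some $t$, then $\mu=\nu$.*

*Proof.* For $f=\sum_B\hat f(B)\sigma_B$ and $r\ge0$, put $|f|_r=\sum_B|\hat f(B)|e^{r|B|}$. This dominates $\|f\|_\infty$. Since $L\sigma_B=-2\sum_{i\in B}c_i\sigma_B$, for $0\le r\le u$ and $h>0$ we have
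$$|L\sigma_B|_r\le2K|B|e^{r|B|}\le\frac{2K}{eh}\,e^{(r+h)|B|}.$$
The generator is closed, so every $f$ with $|f|_{r+h}<\infty$ is in its domain, and $|Lf|_r\le\frac{2K}{eh}|f|_{r+h}$. Apply this $n$ times with $h=u/n$. For local $f$ we obtain
$$\|L^nf\|_\infty\le\Big(\frac{2Kn}{eu}\Big)^n|f|_u\le n!\,\Big(\frac{2K}u\Big)^n|f|_u.$$
Taylor's formula now gives
$$S_sf=\sum_{n\ge0}\frac{(s-t)^n}{n!}\,S_tL^nf\qquad\text{for }s\ge0,\ |s-t|<\frac u{2K},$$
with uniform convergence on $\Omega$. So $\mu S_t=\nu S_t$ implies $\mu S_s=\nu S_s$ for all such $s$. Finitely many steps of this kind reach $s=0$. $\square$

### The variance bound

Under (H), Lemma 3 also recovers the conservation of the uniform variance bound (compare [CCR, Theorem 5.2]). Apply (ii) to $\lambda f$ and let $\lambda\to0$. This gives $S_t(f^2)-(S_tf)^2\le2A_t\|\delta f\|_2^2$. Suppose that $\operatorname{Var}_\mu(f)\le C\|\delta f\|_2^2$ for all continuous $f$. Then (i) and the law of total variance give
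$$\operatorname{Var}_{\mu S_t}(f)\le\big(2A_t+Ce^{2\kappa t}\big)\|\delta f\|_2^2.$$
This is essentially the original argument.

## 4. The threshold in Theorem A depends on the range

The paper [CCR] mentions only the dependence of $\varepsilon_0$ on the dimension. A decorated Ising model shows that in $d=2$ no threshold independent of $R$ can give part 2.

Put a hidden spin $s_v$ at each vertex of $\mathbb Z^2$, and $n$ visible spins on each edge. Couple every visible spin ferromagnetically, with strength $J>0$, to the two endpoints of its edge.

Summing out the visible spins gives the square-lattice Ising model at inverse temperature $\frac n2\log\cosh2J$. A visible spin on the edge $vw$ has conditional mean $\frac12(s_v+s_w)\tanh2J$. So for fixed $J$ and large $n$, the plus and minus states have different visible marginals.

Summing out the hidden spins instead shows that both marginals are Gibbs measures for
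$$H=-\sum_v\log\cosh(Jm_v),$$
where $m_v$ is the sum of the visible spins adjacent to $v$. Both are therefore stationary for the rates $c_i=e^{-\nabla_iH/2}$ [L, Chapter IV, §2]. These rates lie in $[e^{-2J},e^{2J}]$, whatever the value of $n$.

Take $2n=k^2$, and place the $2n$ spins of the north and east edges at $v$ in the block $kv+\{0,\dots,k-1\}^2$. This gives a finite-range dynamics on $\mathbb Z^2$ with two stationary measures. Its rates are arbitrarily close to $1$ when $J$ is small.

Some dependence on $R$, as in our condition $\varepsilon_0<1/N$, is therefore unavoidable. I do not claim that $1/N$ is optimal, and I have not compared it numerically with the constant implicit in [MN].
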